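# Existence of global Mach reflection for the barotropic Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global self-similar entropy solutions of the two-dimensional barotropic Euler equations in which a plane shock undergoes Mach reflection, with a triple point, a Mach stem and a slip line of nonzero strength. Suppose the pressure is convex in the specific volume, and affine at high density but not everywhere. Then such solutions exist in the classical wedge problem for an open set of data, and the same data also admit a global regular reflection. For one such gas in an acute corner we obtain an open set of Mach reflections beyond detachment, where regular reflection is impossible. For $p=\rho^\gamma$ with $0<\gamma<1/2$ we find piecewise constant Mach reflections. The case $\gamma\ge1$ remains open.

76L05; 76H05; 35L65

## 1. Introduction

A shock that strikes a wall obliquely can be reflected in two basic ways. In *regular reflection* (RR) the incident and reflected shocks meet on the wall. In *Mach reflection* (MR) they meet in a *triple point* inside the gas. A third shock, the *Mach stem*, connects that point to the wall, and a *slip line* trails behind it.

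The local theory of both patterns is due to von Neumann [16]; see also [1]. Local RR ceases to exist at *detachment*. According to the *von Neumann criterion*, MR is already possible when the pressure behind RR exceeds the pressure behind a stem of zero height. Local theory cannot say whether either pattern is part of a global flow.

For RR in potential flow much is known. Chen and Feldman [2, 3] and Elling [8] constructed global solutions. Elling [9] showed that some local RR have no global extension in a natural class, and proposed a criterion for the appearance of MR.

For MR the rigorous results are local. S. Chen [5, 6] and J. Chen, Deng and You [7] perturb a given three-shock pattern near its triple point. To our knowledge, no global self-similar MR has been constructed for the Euler equations with any pressure law. There are two obstacles. The slip line has to end somewhere, and in computations it usually rolls up. Moreover, curved shocks create vorticity, which becomes singular downstream [4, 17]. The Chaplygin gas avoids the second obstacle, but Serre [18] observed that it has no MR.

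Our construction rests on one observation. Behind a straight stem the state is constant, and its pseudo-velocity vanishes exactly where the slip line reaches the wall. If the velocity jump across the slip line is supersonic, the stream on the other side can be turned along the wall by a shock attached at that point. The slip line then stays straight.

To state the results, put $e(\varphi)=(\cos\varphi,\sin\varphi)$. The gas fills the sector $\Sigma=\{0<\arg x<\kappa\}$, $\kappa<\pi$, with corner $O=0$. The *reflection wall* $B$ is the positive horizontal axis, and the *opposite wall* $A$ has direction $e(\kappa)$. A state consists of a velocity $v$ and a specific volume $\tau=1/\rho$. The pressure $p(\tau)$ is $C^1$ and convex with $p'<0$, and $c=\tau\sqrt{-p'}$ is the sound speed.

At $t=0$, state 0 occupies $0<\arg x<\beta$ and state 1 occupies $\beta<\arg x<\kappa$, where $\beta<\min(\kappa,\pi/2)$. They are joined by the *incident shock*, with 0 upstream, and each velocity is parallel to the adjacent wall. The *data* $(\tau_0,\tau_1,\beta,\kappa)$ determine both velocities. The classical *wedge problem* with angle $\theta\in(0,\pi/2)$ is
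$$\kappa=\pi-\theta,\qquad\beta=\pi/2-\theta,\qquad v_0=0,\qquad v_1=u_1e(-\theta).$$

We use the coordinates $\xi=x/t$. The undisturbed incident shock meets the horizontal axis in a point $R$. A *local RR* is an admissible shock through $R$ from state 1 to a state with horizontal velocity.

**Definition 1.** A *local MR* consists of a point $T$ on the incident shock, above the axis, and states 2, 3 with $\tau_2=\tau_3$, such that:

1. The vertical segment from $T$ to its foot $F$ on the axis is an admissible shock from 0, on its right, to 3. Thus $Q:=v_3$ lies on the axis, left of $F$.
2. $Q$ lies strictly between $T$ and $v_2$. We put $s=\arg(T-Q)$.
3. For some $\varphi_1\in(s,s+\pi/2)$, the ray from $T$ in direction $e(\varphi_1+\pi/2)$ is an admissible shock from 1 to 2, with $e(\varphi_1)$ pointing upstream. This is the *reflected shock*.

A *global MR* is an entropy solution (Section 2) that agrees with a local MR near $T$ and on the triangle $QFT$. The segment $TQ$ is its slip line. A *global RR* is an entropy solution that agrees with a local RR near $R$.

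```
                                   / incident
  \         1                     /
   \             X1  reflected   /
  A \     _.--''''+------------ T
     \ .-'         `.     2    /|      0
      \             X2        / |
       \     Ω       :`-.    /  | Mach stem
        \            : 4 `-./ 3 |
         O-----------+-----Q----F--------- B
```
*Figure 1. Global MR at a wedge for $u_1<c_1$. The flow is piecewise constant outside $\Omega$.*

**Definition 2.** We call $p$ a *tangent gas* if it is affine on a maximal interval $(0,\tau_*]$ with $0<\tau_*<\infty$.

Any polytropic law becomes a tangent gas if it is continued by its tangent above some density, as in the Kármán–Tsien approximation [20]. Another example is a soft medium that obeys Hooke's law once compacted.

**Theorem 1.** *Consider the wedge problem for a tangent gas, with $\tau_1\le\tau_*<\tau_0$ and $u_1\ne c_1$.*

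*(a) Every local MR with*
$$|v_2-v_3|>c_2,\qquad T\cdot e(\varphi_1)>0\tag{1}$$
*extends to a global MR. It is smooth outside finitely many straight pieces and circular arcs, apart from the corner.*

*(b) For every tangent gas there is a nonempty open set of $(\tau_0,\tau_1,\theta)$ for which a global MR and a global RR both exist.*

The second condition in (1) says that the corner lies behind the line of the reflected shock. In Theorem 1 the incident shock and the stem satisfy the strict Lax inequalities, while the reflected shock is characteristic. In the next two theorems all three are Lax shocks.

**Theorem 2.** *There are a smooth tangent gas and a nonempty open set of data $(\tau_0,\tau_1,\beta,\kappa)$ for which no local RR exists, but there is a global MR with three Lax shocks at the triple point.*

In analogy with the trivial RR of [9], we call a global MR *trivial* if it consists of finitely many constant states.

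**Theorem 3.** *(a) For $p=\rho^\gamma$ with any $\gamma\in(0,1/2)$ there are trivial MR with arbitrarily large $\tau_0/\tau_1$.*

*(b) For some smooth $p$ with $p''>0$ there is a trivial MR whose data admit no local RR.*

Theorem 1 also gives a global version of the von Neumann criterion. Let $p_R$ be the pressure behind the local RR. Let $v_N,\tau_N,p_N$ be the state behind the vertical shock through $R$ with upstream state 0, if that shock exists.

**Corollary 3.** *In Theorem 1 let $u_1<c_1$ and $|v_N-v_1|>c_1$. Then a global RR exists. If $p_R>p_N$, a global MR exists as well.*

*Proof.* The disc $|\xi-v_1|<c_1$ contains $O$, and $v_N$ and $R$ lie on $B$ outside its closure. Proposition 7 gives the global RR and, if $p_R>p_N$, a local MR with $|v_2-v_3|>c_2$. Its reflected shock is characteristic, so $T\cdot e(\varphi_1)=v_1\cdot e(\varphi_1)+c_1>0$. ∎

Section 8 shows that Corollary 3 can cover nearly all wedge angles for which RR is possible.

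## 2. Euler flow

Let $z=v-\xi$ be the *pseudo-velocity*. Define the enthalpy by $h'=\tau p'$, and put $H=\frac12|z|^2+h$. For self-similar flow, conservation of mass and momentum and the energy inequality read
$$\begin{aligned}\nabla\cdot(\rho z)+2\rho&=0,\\ \nabla\cdot(\rho z\otimes z+pI)+3\rho z&=0,\\ \nabla\cdot(\rho Hz)+2\rho H+\rho|z|^2&\le0.\end{aligned}\tag{2}$$
An *entropy solution* has bounded $\rho,\tau,v$ and satisfies (2) in distributions. No mass, tangential momentum or energy passes through the walls. Outside a bounded set it consists of states 0, 1 and the incident shock. As a function of $x/t$ it then solves the initial-boundary value problem. The system (2) is unchanged if the same vector is added to $v$ and $\xi$.

For a tangent gas we can multiply $\rho$ and $p$ by a common constant and add constants to $p$ and $h$, so that
$$p=-\tau,\qquad c=\tau,\qquad h=-\tfrac12\tau^2\qquad\text{for }\tau\le\tau_*.\tag{3}$$
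Velocities and sound speeds are not affected. Suppose that $\chi$ is smooth and
$$z=\nabla\chi,\qquad\tau^2=2\chi+|z|^2,\qquad(\tau^2I-z\otimes z):(\nabla^2\chi+I)=0.\tag{4}$$
The last equation is conservation of mass, and $H=-\chi$. Hence (2) holds with equality as long as $0<\tau\le\tau_*$.

Equation (4) is elliptic where $\chi>0$. With $\chi=w^2/2$ it becomes
$$\Big(I-\frac{\nabla w\otimes\nabla w}{1+|\nabla w|^2}\Big):\nabla^2w+\frac2w=0,\qquad\tau^2=w^2(1+|\nabla w|^2).\tag{5}$$
This is the equation of minimal graphs in hyperbolic space [13, 19]. A constant state corresponds to the hemisphere $w=(c^2-|\xi-v|^2)^{1/2}$ over its *sonic disc* $D=\{|\xi-v|<c\}$.

Since $2/w$ is decreasing, the difference of two positive solutions of (5) has no positive interior maximum. It also has none at a smooth boundary point where its outer normal derivative is $\le0$, because the gradients would agree there. We call this *comparison*.

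## 3. Shock conditions

Consider a straight shock with upstream state $u$, downstream state $d$, mass flux $j>0$ and unit normal $n$ pointing upstream. The Rankine–Hugoniot conditions are
$$(\xi-v_u)\cdot n=j\tau_u,\qquad v_d-v_u=j(\tau_u-\tau_d)n,\qquad j^2=\frac{p_d-p_u}{\tau_u-\tau_d}\tag{6}$$
for $\xi$ on the shock. Equivalently,
$$(\xi-v_d)\cdot(v_d-v_u)=\tau_d(p_d-p_u),\qquad|v_d-v_u|^2=(p_d-p_u)(\tau_u-\tau_d).\tag{7}$$
The shock is *admissible* if $\tau_d<\tau_u$. Then convexity gives
$$H_d-H_u=\int_{p_u}^{p_d}\tau\,dp-\tfrac12(\tau_u+\tau_d)(p_d-p_u)\le0,$$
which is the inequality in (2). Along the slip line of a local MR both pseudo-velocities are tangential and the pressures agree, so all normal fluxes in (2) are continuous.

An admissible shock satisfies the strict Lax inequalities unless $p$ is affine on $[\tau_d,\tau_u]$. In the range (3) we have $j=1$. Then (6) says that the two sonic discs are internally tangent and that the shock lies on their common tangent [18].

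**Proposition 4.** *Assume (3). Let $(v,\tau)$ be a state with $\tau\le\tau_*$ and sonic disc $D$. Let a wall line meet $D$, with $v$ strictly on its solid side, and let $Y\notin\overline D$ lie on that line.*

*Then a tangent from $Y$ touches $D$ at a point $X$ on the gas side. The segment $YX$ is an admissible shock from $(v,\tau)$ to a state $(v',\tau')$ with $v'$ on the wall line. Its normal makes an acute angle $\varphi$ with $Y-v'$. The new sonic circle crosses the segment $v'Y$ at distance less than $|Y-X|$ from $Y$.*

*Proof.* Let $\alpha$ be the acute angle between $Y-v$ and the wall. Take the tangent whose normal has inclination $\varphi=\alpha+\arccos(\tau/|Y-v|)$. The wall meets $D$, so $\tau>|Y-v|\sin\alpha$. This means $\varphi<\pi/2$, so $X$ is on the gas side.

Let $v'$ be the point where the segment $vX$ crosses the wall line, and let $\tau'=|X-v'|\in(0,\tau)$. Then (6) holds with $j=1$. The distance in question is $|Y-X|\tan(\varphi/2)$. ∎

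## 4. The subsonic region

Fix a sector of opening $\kappa'\le\pi$ with first side on the horizontal axis. Let $S$ be a curve $\xi(\varphi)$, $0\le\varphi\le\kappa'$, with
$$\xi'(\varphi)=r(\varphi)\,e(\varphi+\pi/2),\qquad r>0\text{ piecewise constant}.$$
Assume that it starts on the first side and ends on the second, away from the vertex. Its distance from the line of either side is monotone or has a single maximum, so $S$ stays in the sector. It meets both sides at right angles and cuts off a bounded convex domain $\Omega$. For $\kappa'=\pi$ the vertex is any point between the ends of $S$.

Degenerate problems of the following kind were solved by Serre [18] and by Chen and Qu [10]; see also [13]. We use the same regularization of the boundary value. We include a proof because we need a corner and precise bounds on $\tau$.

**Proposition 5.** *There is a Lipschitz function $\chi$ on $\overline\Omega$, zero on $S$ and positive elsewhere, with the following properties. It is smooth away from $S$ and the vertex. It solves (4), with $\partial_n\chi=0$ on the walls. Finally,*
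$$0<\inf_\Omega\tau\le\sup_\Omega\tau\le\max r.$$

*Proof. Approximation.* Approximate $r$ in $L^1$ by smooth positive functions $r_\delta\le\max r+\delta$ that are constant near both ends. After a small correction, the resulting curves $S_\delta$ have the same endpoints as $S$. Round off the vertex as well, to obtain convex domains $\Omega_\delta\to\Omega$.

We solve (5) in $\Omega_\delta$ with $w=\varepsilon$ on $S_\delta$ and $\partial_nw=0$ on the rest of the boundary. Near the two right-angle corners, even reflection turns this into a smooth Dirichlet problem.

*Estimates.* Let $w\in C^{2,\alpha}(\overline\Omega_\delta)$ be a positive solution. The minimum principle gives $w\ge\varepsilon$. By convexity, a hemisphere centred at $\xi\in\overline\Omega_\delta$ has outer normal derivative $\le0$ on the walls. Comparison with the one of radius $\operatorname{dist}(\xi,S_\delta)$ yields
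$$w\ge\operatorname{dist}(\cdot,S_\delta).\tag{8}$$

Put $G=\tau^2I-z\otimes z$ and $N=\nabla^2\chi+I$, so that $G:N=0$ and $\nabla\tau^2=2Nz$. Differentiating the equation along $z$ gives
$$G:\nabla^2\tau^2+2\big((1+\operatorname{tr}N)z-Nz\big)\cdot\nabla\tau^2=2\operatorname{tr}(GN^2)\ge0.$$
On the walls, $\partial_n\tau^2$ is $-2|z|^2$ times the curvature, hence $\le0$. By the strong maximum principle and the Hopf lemma, $\tau^2$ attains its maximum on $S_\delta$.

Let $\nu$ be the inner normal and $t$ the tangent of $S_\delta$. There $z=|z|\nu$ and $N_{tt}=1-|z|/r_\delta$, and the equation reads $\varepsilon^2N_{\nu\nu}+\tau^2N_{tt}=0$. Therefore
$$\partial_\nu\tau^2=2|z|\,\tau^2\varepsilon^{-2}\big(|z|/r_\delta-1\big).$$
At a maximum this is $\le0$, so $|z|\le r_\delta$ there. Consequently
$$\tau^2\le\varepsilon^2+(\max r+\delta)^2\quad\text{in }\Omega_\delta.\tag{9}$$

*Existence.* For large $\varepsilon$, the equation for $f=\chi-\varepsilon^2/2$ is an $O(\varepsilon^{-2})$ perturbation of $\Delta f+2=0$. It is solvable by the implicit function theorem.

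The set of $\varepsilon>0$ admitting a positive solution is open, since the linearization of (5) has zeroth-order coefficient $-2/w^2<0$. It is also closed. Indeed, $w\ge\varepsilon$ and (9) bound $w$, $1/w$ and $\nabla w$. The two-dimensional $C^{1,\alpha}$ estimate [11, Ch. 12] then applies, at the boundary after flattening and reflecting, and Schauder estimates follow. So there is a solution for every $\varepsilon>0$.

Now let $\varepsilon=\delta\to0$. By (9) the functions $\chi$ are uniformly Lipschitz. By (8) the equation is uniformly elliptic away from $S$. A subsequence converges to a solution with all the stated properties, except possibly the lower bound on $\tau$. It also satisfies $w\ge\operatorname{dist}(\cdot,S)$.

*Lower bound.* We use Radó's argument from minimal surface theory. Suppose that $\tau(\xi_0)$ is very small at some $\xi_0\in\Omega$. Let $W$ be the hemisphere and $D$ the sonic disc of the constant state $(v(\xi_0),\tau(\xi_0))$. Then $W-w$ and its gradient vanish at $\xi_0$.

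Since $\operatorname{dist}(\xi_0,S)\le w(\xi_0)\le\tau(\xi_0)$, the small disc $D$ is close to $S$. If it is close to an end of $S$, extend $\Omega$, $S$ and $w$ by reflection in that wall. Then $D\cap\Omega$ is convex. Also $D\cap S$ is connected or empty, because $S$ has bounded curvature.

By comparison, every component of $\{W>w\}$ in $D\cap\Omega$ reaches $D\cap S$. Since $W>w=0$ along that arc, there is at most one component.

On the other hand, $W-w$ is analytic and solves a linear elliptic equation. It is not identically zero, since it is negative on $\partial D\cap\Omega$. Its leading Taylor term at $\xi_0$ has degree at least 2 and is harmonic after a linear change of variables. So four short segments leave $\xi_0$ on which its signs alternate. Join the two positive segments within $\{W>w\}$. This gives a Jordan curve in $D\cap\Omega$ on which $W\ge w$ and which encloses points where $W<w$, contradicting comparison. ∎

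**Proposition 6.** *Assume (3). Suppose that each arc of $S$ lies on the sonic circle of a constant state with $\tau\le\tau_*$, which occupies its outer side. Fill $\Omega$ with the flow of Proposition 5. Then (2) holds with equality in $\Omega$ and across $S$.*

*Proof.* In $\Omega$ we have $\tau\le\max r\le\tau_*$, so (2) holds there. On the outer side of $S$ we have $z=\tau\nu$ and $H=0$. So the fluxes of mass, momentum and energy in direction $\nu$ are $1$, $0$ and $0$. We show that the inner side has the same weak traces.

Let $\phi\ge0$ be a test function. Let $\zeta_\eta$ be Lipschitz cutoffs that vanish on $S$ and increase to 1 in $\Omega$ as $\eta\downarrow0$. The inner mass flux is
$$M(\phi):=\int_\Omega(2\rho\phi-\rho z\cdot\nabla\phi)=\lim_{\eta\to0}\int_\Omega\phi\,\rho z\cdot\nabla\zeta_\eta.$$
First take $\zeta_\eta=\min(\operatorname{dist}(\cdot,S)/\eta,1)$. Since $\rho|z|\le1$, we get $M(\phi)\le\int_S\phi$.

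Next take $\zeta_\eta=\min(\chi/\eta,1)$. Where $\nabla\zeta_\eta\neq0$ it points along $z$, and
$$\rho|z|=(1-2\chi\rho^2)^{1/2}=1-O(\eta),$$
because $\rho$ is bounded. Hence $M(\phi)=\lim\int\phi|\nabla\zeta_\eta|$. Along each normal of $S$, the cutoff rises from 0 to 1 within distance $\sqrt{2\eta}$. So $M(\phi)\ge\int_S\phi$, and the mass flux is 1.

In particular $\int|\nabla\zeta_\eta|$ is bounded for the second cutoff. For that cutoff
$$(\rho z\otimes z+pI)\nabla\zeta_\eta=-2\chi\rho\,\nabla\zeta_\eta,\qquad\rho Hz\cdot\nabla\zeta_\eta=-\chi\rho z\cdot\nabla\zeta_\eta.$$
Both are $O(\eta)$ in $L^1$, so the other two fluxes vanish. ∎

All fluxes are locally bounded, so isolated points such as $O$, $Q$ and $T$ do not contribute to (2).

## 5. Global MR at a wedge

In this section we assume (3) and the hypotheses of Theorem 1.

*Proof of Theorem 1(a).* The reflected shock touches $D_2\subset D_1$ at
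$$X_1=v_1+c_1e(\varphi_1)=v_2+c_2e(\varphi_1)=T+\ell\,e(\varphi_1+\pi/2),\qquad\ell>0.$$
The vector $T-v_1$ points upward, and its product with the incident normal $e(-\theta)$ is positive. So its argument lies in $(0,\beta)$, and
$$\varphi_1=\arg(T-v_1)+\arctan(\ell/c_1)<\kappa.$$

Let $g(\varphi)=c_1+u_1\cos(\varphi+\theta)$ be the support function of $D_1$. It decreases on $[0,\kappa]$, and $g(\varphi_1)=T\cdot e(\varphi_1)>0$.

We claim that $X_1$ lies above the axis. If $\varphi_1\le\pi/2$, it is at least as high as $T$. Otherwise its height is $g(\varphi_1)\sin\varphi_1+g'(\varphi_1)\cos\varphi_1>0$. Since $v_2$ lies below the axis, the axis meets $D_2$, and hence $D_1$.

By (1), $Q\notin\overline D_2$. Proposition 4 gives a shock $QX_2$ from state 2 to a state 4 with horizontal velocity. Its normal angle $\varphi_2<\pi/2$ satisfies
$$\varphi_2=s+\arccos\frac{c_2}{|Q-v_2|}<s+\arccos\frac{c_2}{|T-v_2|}=\varphi_1.$$
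Because $\varphi_1<\kappa$, the point $v_2$ lies to the right of the line $Ov_1$. Being below the axis, it has positive abscissa. So does $v_4$, since $\varphi_2<\pi/2$.

Let $S$ follow $\partial D_4$ for $0\le\varphi\le\varphi_2$, then $\partial D_2$ up to $\varphi_1$, and then $\partial D_1$. It ends in one of two ways.

- If $u_1<c_1$, continue to $\varphi=\kappa'=\kappa$. The endpoint $(c_1-u_1)e(\kappa)$ lies on $A$.
- If $u_1>c_1$, apply Proposition 4 to state 1, the axis and $Y=O$. This gives an attached shock $OX_0$ to a state 5. Its normal angle is $\varphi_0=\kappa-\arccos(c_1/u_1)$, the zero of $g$, so $\varphi_0>\varphi_1$. Follow $\partial D_1$ up to $\varphi_0$ and then $\partial D_5$ up to $\kappa'=\pi$. The endpoint lies on $B$, between $O$ and $v_5$.

Consecutive circles are tangent at the junctions, so $S$ is a curve as in Section 4. Fill $\Omega$ by Proposition 5.

Now enlarge $\overline\Omega$ by taking convex hulls successively with $Q$, $T$, $F$ and, in the second case, $O$. Each step adds one region:

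| Point | Boundary of the new region | State |
|---|---|---|
| $Q$ | $B$, $QX_2$, arc of $\partial D_4$ | 4 |
| $T$ | $X_2Q$, $QT$, $TX_1$, arc of $\partial D_2$ | 2 |
| $F$ | $QF$, $FT$, $TQ$ | 3 |
| $O$ | $B$, $OX_0$, arc of $\partial D_5$ | 5 |

The final convex set lies in $\overline\Sigma$, to the left of the line $FT$. The incident ray from $T$ divides the rest of $\Sigma$ in two. Put state 0 on its right and state 1 on its left.

Every straight interface is an admissible shock or the slip line, and Proposition 6 covers the arcs. States 0, 3, 4, 5 are parallel to $B$, and state 1 is parallel to $A$. State 2 touches a wall only at $Q$. So this is a global MR. ∎

It remains to find local MR. Write $p(\tau_0)=-b$ and $k=\tau_0-b$. Then $b>\tau_*$ and $k>0$. By (6), a shock from state 0 to a volume $\tau\le\tau_*$ has speed and downstream velocity
$$\sigma(\tau)=\tau_0\sqrt{\frac{b-\tau}{\tau_0-\tau}},\qquad u(\tau)=\sqrt{(b-\tau)(\tau_0-\tau)}.$$
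Both have negative derivative, and $0<\sigma-u<\tau$. We have $R=(\sigma(\tau_1)/\cos\theta,0)$. If $|R|<\sigma(0)$, then $\tau_N\in(0,\tau_1)$ is defined by $\sigma(\tau_N)=|R|$, and $v_N=(u(\tau_N),0)$.

**Proposition 7.** *Suppose that the axis meets $D_1$ and $R\notin\overline D_1$. Then a global RR exists. Let $\tau_R$ be the volume behind its reflected shock.*

*If $\tau_R<\tau_N$, there is a local MR with $\tau_2<\tau_N$. If in addition $v_N$ lies to the right of the chord that $\overline D_1$ cuts from the axis, then $|v_2-v_3|>c_2$.*

*Proof.* Proposition 4 with $Y=R$ gives the local RR. Its normal angle $\varphi_R$ is less than $\pi/2$, because $R$ is to the right of $v_1$. Let $S$ follow the new sonic circle up to $\varphi_R$, then follow $\partial D_1$, and end as above. Taking hulls with $R$ and, if $u_1>c_1$, with $O$ gives a global RR.

For $0<\tau\le\tau_N$ let $T$ be the point of the incident shock with abscissa $\sigma(\tau)$, and let $Q=(u(\tau),0)$. Since $(R-v_1)\cdot e(\beta)>0$, we have $|T-v_1|\ge|R-v_1|>\tau_1$. Put
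$$\ell^2=|T-v_1|^2-\tau_1^2,\qquad\varphi_1=\arg(T-v_1)+\arctan\frac\ell{\tau_1}<\pi,\qquad v_2=v_1+(\tau_1-\tau)e(\varphi_1).$$
This defines a stem and a reflected shock through $T$, both with downstream volume $\tau$. The argument of $T-v_2$ is $\varphi_1-\arctan(\ell/\tau)$. Consider
$$f(\tau)=\varphi_1-\arctan(\ell/\tau)-\arg(T-Q).$$
At $\tau=\tau_N$ we have $T=R$ and $\varphi_1=\varphi_R=\arctan(\ell/\tau_R)$, so $f(\tau_N)>0$. As $\tau\downarrow0$, both subtracted angles tend to $\pi/2$, so $f$ becomes negative. Let $\tau_2\in(0,\tau_N)$ be a zero. Then $Q$ and $v_2$ lie on the same ray from $T$.

Any state $(v,\tau)$ with $\tau\le\tau_*$ that is reached from state 0 by a shock through $T$ satisfies
$$|T-v|^2=|T|^2-2\sigma u+u^2=|T|^2-b\tau_0+k\tau+\tau^2.$$
Apply this to states 1 and 3, and use $|T-v_2|^2=\ell^2+\tau_2^2$. The result is
$$|T-v_2|^2-|T-Q|^2=k(\tau_1-\tau_2)>0.\tag{10}$$
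So $Q$ lies strictly between $T$ and $v_2$, and we have a local MR.

Finally, $Q$ is to the right of $v_N$. Under the last hypothesis it is therefore outside $\overline D_1\supset\overline D_2$. ∎

*Proof of Theorem 1(b).* As $\tau_0\downarrow\tau_*$ we have $k\to0$. Restrict $\tau_0$ to a compact interval of positive length on which $0<kb/\tau_0<\tau_*$. For small $\varepsilon>0$ put $\tau_1=kb/\tau_0-\varepsilon$. Then
$$u_1^2-\tau_1^2=b\tau_0-(b+\tau_0)\tau_1=b^3/\tau_0+O(\varepsilon)>0.$$
At the angle $\theta_c=\arcsin(\tau_1/u_1)$ the disc $D_1$ touches the axis from below, and direct calculation gives
$$\sigma(0)^2-|R|^2=\frac{\tau_0^2\,\tau_1\,\varepsilon}{u_1^2-\tau_1^2}.$$

Choose $\theta$ with $\varepsilon^{3/2}<\theta_c-\theta<2\varepsilon^{3/2}$. Then $\tau_N\asymp\varepsilon$, and the top of $D_1$ is at height $\tau_1-u_1\sin\theta\asymp\varepsilon^{3/2}$.

As $\varepsilon\to0$, the chord of $D_1$ shrinks to the abscissa $(b^3/\tau_0)^{1/2}$. Both $R$ and $v_N$ tend to the larger abscissa $(b\tau_0)^{1/2}$. Hence $\varphi_R\to\pi/2$. The reflected shock of the RR touches $D_1$ at height $\tau_R\sin\varphi_R$, so $\tau_R=O(\varepsilon^{3/2})<\tau_N$. Proposition 7 gives a global RR and a local MR with $|v_2-v_3|>c_2$.

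For this MR, $\tau_2=O(\varepsilon)$ and $T-R=O(\varepsilon)$, while $\ell$ stays away from 0. Therefore
$$0<s=\varphi_R+O(\varepsilon)-\arctan(\ell/\tau_2)\le C\varepsilon.$$
The height of $T$ is $(\sigma-u)(\tau_2)\tan s=O(\varepsilon^2)$. So the top of $D_1$ lies above and to the left of $T$. It is not upstream of the reflected shock, which forces $\varphi_1<\pi/2$. Hence $T\cdot e(\varphi_1)>0$, and part (a) applies. The data we have used contain an open set. ∎

## 6. Global MR beyond detachment

*Proof of Theorem 2.* We translate horizontally so that $Q=0$. Take $T=(2,3)$ and the following states.

| State | $v$ | $\tau$ | $p-p_0$ |
|---|---|---|---|
| 0 | $(-39,0)$ | $41/2$ | $0$ |
| 1 | $(-3,-82/11)$ | $95/66$ | $780/11$ |
| 2 | $(-4,-6)$ | $1$ | $78$ |
| 3 | $(0,0)$ | $1$ | $78$ |

Equations (7) hold exactly at $T$ for $0\to1$, $1\to2$ and $0\to3$. The normals have directions $(198,-41)$, $(-11,16)$ and $(1,0)$. The values of $j^2$ are $2340/629$, $468/29$ and $4$.

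Since $103/2>468/29>2340/629$, there is a smooth tangent gas through these points $(\tau,p)$ with $\tau_*=1.01$ and slope $-103/2$ on $(0,\tau_*]$. For this gas the table is a local MR with three Lax shocks, and $c_2^2=103/2$.

*The corner.* Put $O=(-3/2,0)$ and let $A$ have the direction of $O-v_1$, namely $(33,164)$. Relative to $O$, the velocities $v_0$ and $v_1$ are parallel to their walls. Also $\beta<\kappa$, because
$$\cot\beta=41/198>33/164=\cot\kappa.$$
The reflected shock meets $A$ at $P=(-162/119,\,82/119)$.

*The global flow.* The point $v_2$ is on the solid side of both wall lines, and
$$|O-v_2|^2=42.25<c_2^2<|P-v_2|^2=51.70\ldots<|Q-v_2|^2=52.$$
Proposition 4 therefore applies to state 2 twice: at $Q$ with wall $B$, and at $P$ with wall $A$. It gives states 4 and 5, behind shocks with normal angles
$$\varphi_Q=\arg(Q-v_2)+\arccos\frac{c_2}{|Q-v_2|}\approx61.9^\circ,$$
$$\varphi_P=\arg(P-v_2)-\arccos\frac{c_2}{|P-v_2|}\approx64.9^\circ.$$
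Let $S$ follow $\partial D_4$ on $[0,\varphi_Q]$, $\partial D_2$ on $[\varphi_Q,\varphi_P]$ and $\partial D_5$ on $[\varphi_P,\kappa]$. The shock from $Q$ has length less than $0.71<|Q-O|$, and the one from $P$ has length less than $0.46<|P-O|$. By Proposition 4, the ends of $S$ lie inside the segments $OQ$ and $OP$.

Fill $\Omega$ by Proposition 5. Put states 4 and 5 in the regions added by taking hulls with $Q$ and $P$. The resulting set lies in the convex quadrilateral $OQTP$, since $\varphi_Q<\pi/2$ and $\varphi_P<\varphi_1<\kappa+\pi/2$. Put state 2 in the rest of that quadrilateral and state 3 in $QFT$. Outside, put states 0 and 1 on the two sides of the incident ray. By Proposition 6 this is a global MR.

*No local RR.* Here $R=(91/66,0)$. By (6), a shock through $R$ from state 1 to volume $\tau$ has
$$j^2\le|R-v_1|^2/\tau_1^2=325585/9025<36.08.$$
A horizontal downstream velocity requires $j(\tau_1-\tau)\ge82/11$, hence $\tau<1/5$. Our gas satisfies
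$$p(1/5)-p(1)\ge38.\tag{11}$$
By convexity,
$$j^2\ge\frac{38+78/11}{95/66-1/5}=\frac{14880}{409}>36.3,$$
which is a contradiction.

*Perturbation.* The conditions used so far hold with room to spare, so it suffices to show that the local MR persists. For given data, a value $\tau_2$ near 1 determines the stem, and hence $T$ and $Q$, smoothly. It also determines $J=v_2-v_1$ smoothly through
$$|J|^2=(p_2-p_1)(\tau_1-\tau_2),\qquad(T-v_1)\cdot J=\tau_1(p_2-p_1),$$
because $J$ and $T-v_1$ are linearly independent. One equation remains:
$$\det(T-Q,\,T-v_2)=0.$$

Let a dot denote $-d/d\tau_2$ at the tabulated solution. The mass flux of the stem has derivative $\omega=95/156$. Then
$$\dot T=\omega\,(41/2,\,99),\qquad\dot T-\dot Q=(\omega-2,\,99\omega),\qquad\dot J\approx(-8.85,\,4.13).$$
The derivative of the determinant is
$$\det\big(\dot T-\dot Q,(6,9)\big)+\det\big((2,3),\dot T-\dot J\big)\approx-374+48\ne0.$$
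The implicit function theorem gives a local MR for all nearby data. ∎

## 7. Trivial MR

If the shocks from $P$ and $Q$ coincide, no elliptic problem has to be solved and $p$ need not be affine anywhere.

**Proposition 8.** *Take a local MR with $v_1$ below the axis, and a point $O$ on the axis to the left of $Q$. Suppose that the line $v_1O$ has inclination $\kappa>\beta$ and meets the reflected shock at a point $P$ above the axis. Suppose also that the line $PQ$ satisfies (7) for an admissible shock from state 2 to a state 4 with $v_4=O$.*

*Then there is a trivial MR in the corner with vertex $O$ and opening $\kappa$.*

*Proof.* We have $\arg(T-v_1)<\beta<\kappa$, so $T$ and the incident ray lie in the sector. The point $P$ is to the left of the line $QT$. Hence the triangles $OQP$, $QTP$ and $QFT$ have disjoint interiors. Fill them with states 4, 2 and 3, and the rest of the sector with states 0 and 1.

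By (7), $O=v_4$ is on the downstream side of $PQ$, so that shock is correctly oriented. Relative to the corner, state 4 is at rest and state 1 is parallel to $A$. Thus all wall conditions hold. ∎

*Proof of Theorem 3(a).* We use rotated coordinates with $T=0$ and horizontal slip line, up to a mirror image. Put $\tau_2=1$ and
$$Q=(1,0),\qquad v_2=(\lambda,0),\qquad v_1=(\lambda+a,-a\mu),\qquad v_0=(1+b,bm),$$
with new positive parameters $\lambda,a,b,m,\mu$. The wall $B$ lies on the line through $Q$ with direction $(1,m)$, and the reflected shock has direction $(\mu,1)$.

For the stem and the reflected shock, (7) gives
$$p_2-p_0=b,\quad\tau_0=1+b(1+m^2),\qquad p_2-p_1=\lambda a,\quad\tau_1=1+a(1+\mu^2)/\lambda.$$
For the incident shock, (7) is equivalent to
$$|v_0|^2-|v_1|^2=(\tau_0+\tau_1)(p_1-p_0),\qquad|v_0-v_1|^2=(\tau_0-\tau_1)(p_1-p_0).$$
With $E=\lambda^2(1+m^2)-1-\mu^2$, these two equations reduce to
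$$ab=\frac{\lambda(\lambda^2-1)}E,\qquad b-a=\lambda+\frac{(\lambda+1)(1-\lambda+\lambda m\mu+\mu^2)}E.\tag{12}$$

Fix $\delta\in(0,1/2)$ with $2+\delta<1/\gamma$. For large $\lambda$, let $(\mu,m,\eta)$ range over the box
$$\tfrac12\sqrt{\lambda/\gamma}\le\mu\le2\sqrt{\lambda/\gamma},\qquad\lambda^{1/2+\delta}\le m\le\lambda^2,\qquad\tfrac12\le\eta\le2.$$
Let $(a,b)$ be the positive solution of (12). Uniformly on the box, as $\lambda\to\infty$,
$$b=\lambda+o(1),\qquad a\sim m^{-2},\qquad a\mu^2\to0,\qquad\tau_0\to\infty,\qquad\tau_1\to1.$$

Put $y=\eta/\mu$ and $q=\lambda-1-y/m$. Define
$$O=(1+y/m,\,y),\qquad P=t\,(\mu,1),\qquad t=\frac q{q\mu-y}\sim\frac1\mu.$$
Then $P-Q$ is orthogonal to $O-v_2$. So the line $PQ$ satisfies (7) for $2\to4$, with $v_4=O$ and
$$p_4-p_2=(\lambda-1)q,\qquad\tau_4=\frac y{m(\lambda-1)}\Big(1-\frac{my}q\Big).$$

Let $K=b/(1-\tau_0^{-\gamma})\sim\lambda$. The stem then fits the law $p=K\tau^{-\gamma}$. We need states 1 and 4 to fit this law too, and $v_1,O,P$ to be collinear. These conditions are the vanishing of
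$$\begin{aligned}f_1&=\frac{K(1-\tau_1^{-\gamma})}{\lambda a}-1=\frac{\gamma\mu^2}\lambda-1+o(1),\\ f_2&=\tau_4-\Big(1+\frac{(\lambda-1)q}K\Big)^{-1/\gamma},\\ f_3&=\lambda\mu\Big(\frac{y+a\mu}{q+a}-\frac{t+a\mu}{\lambda+a-\mu t}\Big)=\eta-1+o(1).\end{aligned}$$

The function $f_1$ has opposite signs on the two $\mu$-faces of the box, and $f_3$ on the two $\eta$-faces. The term subtracted in $f_2$ is positive and $\sim\lambda^{-1/\gamma}$. On the face $m=\lambda^{1/2+\delta}$ we have $\tau_4\asymp\lambda^{-2-\delta}$, so $f_2>0$. On the face $m=\lambda^2$ we have $\tau_4<0$, so $f_2<0$.

By the Poincaré–Miranda theorem [15], three continuous functions with these sign changes have a common zero. There $\tau_0>\tau_1>1>\tau_4>0$, so all four shocks are admissible.

It remains to check the geometry in Proposition 8. The function $\xi_2-m(\xi_1-1)$ vanishes on the wall, is positive at $T$ and is negative at $v_1$. At $P$ it equals $t(1-my/q)$, which is positive because $\tau_4>0$. The points $O$ and $F$ lie on opposite sides of $Q$.

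Both $A$ and the incident ray point in the negative $\xi_1$ direction and slightly upward. The slope of $A$ has size
$$\frac{y+a\mu}{q+a}\asymp\lambda^{-3/2},$$
and that of the incident ray has size
$$\frac{1+b-\lambda-a}{bm+a\mu}\sim\frac1{\lambda m}=o(\lambda^{-3/2}).$$
Angles in the sector are measured from the direction $-(1,m)$, so $\kappa>\beta$. Proposition 8 applies. Dividing all velocities and $\xi$ by $\sqrt K$ gives $p=\rho^\gamma$. ∎

*Proof of Theorem 3(b).* Use the table of Section 6 with $O=(-L,0)$, $3/2\le L\le2$. Throughout this range $\kappa>\beta$ and $P$ is above the axis.

The product $(O-v_2)\cdot(P-Q)$ equals $87/119$ at $L=3/2$. At $L=2$, where $P=(-2338,328)/1191$, it is negative. Choose $L$ where it vanishes. Then $PQ$ satisfies (6) for $2\to4$, with $v_4=O$ and
$$\tau_4=\frac{L(4-L)}{52-4L}\le\frac1{11},\qquad j^2=\frac{(52-4L)^2}{(4-L)^2+36}\ge48.4,\qquad p_4=p_2+j^2(1-\tau_4).$$
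The polygon through the four points $(\tau_i,p_i)$ has strictly increasing slopes. Choose a smooth $p$ with $p'<0<p''$ through these points and close to the polygon. Since $\frac45\cdot48.4>38$, inequality (11) holds, so there is no local RR. Proposition 8 gives the trivial MR. ∎

## 8. Interpretation

By Theorem 1(b), the conservation laws, the entropy inequality and self-similarity do not decide between RR and MR, even among piecewise smooth flows at a wedge. For tangent gases, a transition criterion of the kind proposed in [9] must therefore include a further selection principle. Lau-Chapdelaine and Radulescu [12] found similar behaviour numerically for ideal gases: the pattern seen at large times depends on whether the corner is sharp or rounded.

The open set in the proof of Theorem 1(b) is small, but the range of coexistence can be large. Fix $\tau_1=\tau_*=1$ and $u_1\in(0,1)$. In the notation of Section 5, take gases with $b=1+u_1^2/(\tau_0-1)$ and let $\tau_0\to\infty$. Then
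$$|R-v_1|\to u_1\tan\theta,\qquad v_N-R\to0,\qquad\tau_N\to1.$$
In the limit, local RR exists for $\tan\theta>1/u_1$, and there $\tau_R$ stays below 1. So Corollary 3 eventually gives both patterns on any compact interval of these angles.

The slip line comes entirely from the nonlinearity at low density. In (10) its strength is governed by $k$, which vanishes for the Chaplygin gas. This agrees with the absence of MR in [18]. For related wall problems in that gas, see [10, 14].

We have not treated polytropic gas with $\gamma\ge1$. There one expects the shock from $Q$ to bend and meet the reflected shock, as in double Mach reflection [1], and the resulting vorticity is beyond our method. Slip lines with a subsonic velocity jump also remain open, as does the dynamic stability of the solutions constructed here.
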